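\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newlist{thmlist}{enumerate}{1}
\setlist[thmlist]{label=(\roman*),noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{MainThm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mydef}[1]{\textbf{#1}}
\newcommand{\init}{\mathtt{in}}
\newcommand{\mult}{\mathtt{mult}}
\newcommand{\rk}{\mathtt{rk}}
\newcommand{\len}{\mathtt{len}}
\newcommand{\bpd}{\mathsf{BPD}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
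\newcommand{\fp}{\mathfrak p}

\begin{document}
\pagestyle{plain}

\title{Bumpless pipe dreams parametrize branches of diagonal Gr\"obner degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klein and Weigandt (2021) proved that, for certain diagonal term orders, the multiplicities of the components of the Gr\"obner degeneration of a matrix Schubert variety count bumpless pipe dreams with prescribed blank tiles. We give a short, direct proof. Each pipe determines a rank one matrix, and the sum of these matrices over a bumpless pipe dream parametrizes a branch of the degeneration. A degree count shows that there are no other branches.

The argument applies to every diagonal term order, and so it proves the conjecture of Hamaker, Pechenik, and Weigandt (2022) in its original generality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

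The groups $B_-$ and $B_+$ of invertible lower and upper triangular matrices act on $n\times n$ matrices from the left and from the right. For a permutation $w\in S_n$, the orbit closure $X_w=\overline{B_-wB_+}$ is Fulton's \mydef{matrix Schubert variety} \cite{Ful92}. Its torus-equivariant class is the \mydef{Schubert polynomial} $\mathfrak S_w$ of Lascoux and Sch\"utzenberger \cite{LS82}, which represents a Schubert class in the cohomology of the flag variety. Every Gr\"obner degeneration of $X_w$ to a union of coordinate subspaces therefore gives a positive formula for $\mathfrak S_w$. Knutson and Miller \cite{KM05} showed that \emph{anti-diagonal} term orders give the classical pipe dream formula.

Degenerations under \emph{diagonal} term orders are harder to describe, because they may be nonreduced and may vary with the order. Knutson, Miller, and Yong \cite{KMY09} treated the vexillary case. Hamaker, Pechenik, and Weigandt \cite[Conjecture~1.2]{HPW22} then conjectured that, for every $w$ and every diagonal term order, the components, counted with multiplicity, correspond to the \emph{bumpless pipe dreams} of Lam, Lee, and Shimozono \cite{LLS21}.

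Klein and Weigandt \cite[Theorem~5.7]{KW21} established this correspondence for the term orders they call \emph{lexicographic from southeast}, a family that includes some diagonal orders. Their proof, the only one we know of, degenerates one variable at a time. It computes each step using anti-diagonal Gr\"obner bases, ideals of alternating sign matrices, and geometric vertex decomposition, and it matches the outcome with a transition bijection on bumpless pipe dreams. We prove the following without those tools and without induction on $w$.

\begin{MainThm}
Fix $w\in S_n$ and any diagonal term order. The irreducible components of the Gr\"obner degeneration of $X_w$ are the subspaces $\{z_{i,j}=0 \text{ for } (i,j)\in D\}$, where $D$ is the set of blank tiles of a bumpless pipe dream of $w$. The multiplicity of such a component is the number of bumpless pipe dreams of $w$ whose set of blank tiles is $D$.
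\end{MainThm}

The idea is to write down points of $X_w$ instead of equations. The variables along a pipe extend to a rank one matrix, and a diagonal term order makes all of the new entries small. Adding these matrices over the pipes of a bumpless pipe dream gives a point of $X_w$ whose limit is a generic point of the expected subspace. The pipes can be read back from $n$ minors of this point, so different bumpless pipe dreams give different branches of the degeneration. This bounds every multiplicity from below, and the bounds add up to the degree of $X_w$.

Theorem~\ref{thm:main} gives the result over any field and for equidimensional unions of matrix Schubert varieties. Lexicographic from southeast orders need not be diagonal, and in Section~\ref{sec:lex} we reduce them to the diagonal case. Thus \cite[Theorem~5.7]{KW21} is recovered in full.

Beyond textbook commutative algebra, the proof of the Main Theorem uses two published facts: Fulton's description of the prime ideal of $X_w$, and the equality of $\deg X_w$ with the total number of bumpless pipe dreams of $w$. The second concerns a single integer and involves no term order. It comes from the formula of \cite{LLS21} for $\mathfrak S_w$, which is thus an input here, whereas the argument of \cite{KW21} also recovers it.

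Several ingredients have precedents. Simis and Ulrich \cite{SU00} and Sturmfels and Sullivant \cite[Section~4]{SS06} compared the degeneration of a join with the join of the degenerations, and applied this to classical determinantal varieties viewed as sums of rank one matrices. Draisma \cite{Dra08} gave a tropical approach to such sums. Lattice paths index components for those varieties in \cite{HT92}, and Lemma~\ref{lem:pipe}(i) is in essence the corner rule for Monge transportation problems \cite{Hof63}. Finishing with a comparison of degrees follows \cite{KM05}. Knutson and Zinn-Justin \cite{KZJ24,KZJ25} also read individual pipes from geometry, using ``fluxes'' on a generically reduced degeneration of a larger variety that projects onto $X_w$. What we add is the parametrization of $X_w$ attached to a bumpless pipe dream and the use of its minors to detect multiplicity.

\section{Background and preliminaries}

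Let $\kappa$ be a field, let $[n]=\{1,\ldots,n\}$, and let $R$ be the polynomial ring over $\kappa$ in the entries of an $n\times n$ matrix of variables $Z=(z_{i,j})$. Extending $\kappa$ commutes with taking finite intersections and initial ideals, and it does not change the multiplicities of a monomial ideal. We therefore assume that $\kappa$ is algebraically closed.

For a set of cells $D\subseteq[n]\times[n]$, put $I_D=(z_{i,j}:(i,j)\in D)$. We write $\len$ for the length of a module and set $\mult_P(R/I)=\len((R/I)_P)$, which is $0$ if the prime $P$ does not contain $I$. For homogeneous $I$, we write $e(R/I)$ for the degree. Passing to an initial ideal preserves the degree. If the minimal primes of a monomial ideal all have the same height, then its degree is the sum of their multiplicities.

\subsection{Matrix Schubert varieties and bumpless pipe dreams}

For $w\in S_n$, let $\ell(w)$ be its number of inversions, and let $\rk_w(a,b)=\#\{k\le a: w(k)\le b\}$. Write $M_{[a],[b]}$ for the northwest $a\times b$ submatrix of a matrix $M$. The \mydef{Schubert determinantal ideal} $I_w$ is generated by the minors of size $\rk_w(a,b)+1$ of $Z_{[a],[b]}$, for all $a,b\in[n]$.

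\begin{theorem}[{\cite[Proposition~3.3]{Ful92}}]\label{thm:fulton}
The ideal $I_w$ is prime of height $\ell(w)$, and its zero set is $X_w$.
\end{theorem}

Consider six tiles: the blank, the horizontal segment, the vertical segment, the crossing, the \mydef{downward elbow} joining the south and east edges, and the \mydef{upward elbow} joining the west and north edges. A \mydef{bumpless pipe dream} (BPD) of $w$ fills the $n\times n$ grid with these tiles so as to form $n$ pipes $p_1,\ldots,p_n$, no two of which cross twice, where $p_k$ enters at the bottom of column $w(k)$ and leaves at the right of row $k$. We write $\bpd(w)$ for the set of these and $D(\cB)$ for the set of blank cells of $\cB$.

The polynomial $\mathfrak S_w(x_1,\ldots,x_n)$ is homogeneous of degree $\ell(w)$. It is the multidegree of $R/I_w$ for the grading by rows \cite[Theorem~A]{KM05}, and it equals $\sum_{\cB\in\bpd(w)}\prod_{(i,j)\in D(\cB)}x_i$ \cite[Theorem~5.13]{LLS21}. We need only the following numerical consequence.

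\begin{theorem}[\cite{KM05,LLS21}]\label{thm:degree}
Every $\cB\in\bpd(w)$ has $\ell(w)$ blank cells, and $e(R/I_w)=\#\bpd(w)$.
\end{theorem}

\subsection{Gr\"obner degenerations}\label{subsec:degen}

A term order $\sigma$ extends, by clearing denominators, to a total order on the group of Laurent monomials. For a nonzero Laurent polynomial $g$, let $\init_\sigma(g)$ be its largest monomial. We call $\sigma$ \mydef{diagonal} if it selects the main diagonal term from every minor of $Z$.

For a weight $\omega\in\mathbb N^{n\times n}$, let $g^\omega$ be the result of substituting $t^{-\omega_{i,j}}z_{i,j}$ for each $z_{i,j}$ in $g$. For an ideal $I\subseteq R$, let $\init_\omega(I)$ be the ideal generated by the highest weight parts of its elements, and put
\[
\widetilde I=R[t]\cap (f^\omega:f\in I)R[t,t^{-1}],\qquad A_I=R[t]/\widetilde I .
\]
We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
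\item\label{F:family} The element $t$ is a nonzerodivisor on $A_I$, and we have $A_I/(t)=R/\init_\omega(I)$ and $A_I[t^{-1}]\cong(R/I)[t,t^{-1}]$ \cite[Theorem~15.17]{Eis95}.
\item\label{F:weight} Given $\sigma$, finitely many ideals, and finitely many Laurent monomials, some weight has the same initial ideals as $\sigma$ and orders those monomials strictly as $\sigma$ does \cite[Section~15.8]{Eis95}.
\item\label{F:length} If $\cO$ is a one-dimensional Noetherian local ring and $t$ is a nonzerodivisor in its maximal ideal, then
\[
\len(\cO/(t))=\sum_{\fp}\len(\cO_\fp)\cdot\len(\cO/(\fp+(t))),
\]
where $\fp$ runs over the minimal primes of $\cO$ \cite[Lemma~A.2.7]{Ful98}. In particular, $\cO$ has at most $\len(\cO/(t))$ minimal primes.
\end{enumerate}

These facts give the familiar additivity of multiplicities under degeneration (compare \cite[Lemma~5.2]{KW21}).

\begin{lemma}\label{lem:additive}
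Let $I$ be a homogeneous ideal whose minimal primes $Q_1,\ldots,Q_r$ all have height $h$, and let $\init$ refer to a weight or to a term order. Then every minimal prime of $\init(I)$ has height $h$, and every prime $P$ of height $h$ satisfies
\[
\mult_P(R/\init(I))=\sum_{i=1}^r\mult_{Q_i}(R/I)\cdot\mult_P(R/\init(Q_i)).
\]
\end{lemma}

\begin{proof}
By \ref{F:weight}, it is enough to treat a weight. By \ref{F:family}, the minimal primes of $\widetilde I$ are the $\widetilde Q_i$, which have height $h$, and $A_I$ has length $\mult_{Q_i}(R/I)$ at $\widetilde Q_i$. By Krull's principal ideal theorem, the primes minimal over $\widetilde I+(t)$ have height $h+1$, which is the first claim. If $P\not\supseteq\init(I)$, then both sides of the formula vanish. Otherwise, the formula is \ref{F:length} for the localization of $A_I$ at $P+(t)$.
\end{proof}

\section{Bumpless pipe dreams and rank one matrices}\label{sec:rankone}

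In this section and the next, $\sigma$ is a fixed diagonal term order, and all comparisons of Laurent monomials refer to $\sigma$.

\subsection{The matrix of a pipe}

Let $p$ be a pipe from column $b$ to row $a$, viewed as a path of cells from $(n,b)$ to $(a,n)$ with north and east steps. Each step enters either a new row or a new column. Starting from $\beta_b=1$ and walking along $p$, we can therefore solve for Laurent monomials $\alpha_a,\ldots,\alpha_n$ and $\beta_b,\ldots,\beta_n$, in the variables on $p$, such that
\[
\alpha_i\beta_j=z_{i,j}\qquad\text{for all }(i,j)\in p.
\]
Set $\alpha_i=0$ for $i<a$ and $\beta_j=0$ for $j<b$. The \mydef{matrix of $p$} is the rank one matrix $M_p=(\alpha_i\beta_j)$. The \mydef{elbow monomial} $\epsilon(p)$ is the product of the variables at the downward elbows of $p$ divided by the product of those at its upward elbows. A pipe is determined by its elbows, and hence by $\epsilon(p)$.

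\begin{example}
Here are a pipe $p$ and its matrix.
\[
\begin{tikzpicture}[x=1.7em,y=1.7em,baseline=2.3em]
\draw[step=1,gray,thin] (0,0) grid (3,3);
\draw[thick] (0,0) rectangle (3,3);
\draw[thick,rounded corners,blue] (.5,0)--(.5,1.5)--(1.5,1.5)--(1.5,2.5)--(3,2.5);
\end{tikzpicture}
\qquad\qquad
M_p=\begin{pmatrix}
\frac{z_{12}z_{21}}{z_{22}}&z_{12}&z_{13}\\[4pt]
z_{21}&z_{22}&\frac{z_{13}z_{22}}{z_{12}}\\[4pt]
z_{31}&\frac{z_{22}z_{31}}{z_{21}}&\frac{z_{13}z_{22}z_{31}}{z_{12}z_{21}}
\end{pmatrix}
\]
Each entry off the pipe is smaller than the variable in that position, and the northwest entry is $\epsilon(p)$.
\end{example}

\begin{lemma}\label{lem:pipe}
Let $p$ be a pipe from column $b$ to row $a$.
\begin{thmlist}
\item If $i\ge a$, $j\ge b$, and $(i,j)\notin p$, then $\alpha_i\beta_j<z_{i,j}$.
\item We have $\alpha_a\beta_b=\epsilon(p)$.
\end{thmlist}
\end{lemma}

\begin{proof}
(i) Fix $j\ge b$, and put $q_i=z_{i,j}/(\alpha_i\beta_j)$ for $i\ge a$. The pipe meets column $j$ in a nonempty interval of rows, on which $q_i=1$. For $a\le i<n$, let $c$ be the column in which $p$ steps from row $i+1$ to row $i$. Then $\alpha_i/\alpha_{i+1}=z_{i,c}/z_{i+1,c}$, so
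\[
\frac{q_i}{q_{i+1}}=\frac{z_{i,j}\,z_{i+1,c}}{z_{i,c}\,z_{i+1,j}}.
\]
If $(i,j)$ is north of the interval, then $j<c$, and this ratio exceeds $1$ because $\sigma$ is diagonal. If $(i+1,j)$ is south of the interval, then $j>c$, and the ratio is less than $1$. Thus $q_i$ strictly increases as $i$ moves away from the interval in either direction.

(ii) The elbows of $p$ are alternately downward and upward, and they occupy cells $(i_1,j_1),(i_1,j_2),(i_2,j_2),\ldots,(i_m,j_m)$ with $j_1=b$ and $i_m=a$. After we replace each $z_{i,j}$ by $\alpha_i\beta_j$, the product $\epsilon(p)$ telescopes to $\alpha_a\beta_b$.
\end{proof}

\subsection{The matrix of a bumpless pipe dream}

Fix nonzero $c_1,\ldots,c_n\in\kappa$ with $c_k+c_l\ne0$ whenever $k\ne l$. (Outside characteristic $2$, one may take every $c_k=1$.) For $\cB\in\bpd(w)$ with pipes $p_1,\ldots,p_n$, define
\[
M_\cB=c_1M_{p_1}+\cdots+c_nM_{p_n}.
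\]

\begin{defn}
Let $D\subseteq[n]\times[n]$. An $n\times n$ matrix $M$ is \mydef{adapted to $D$} if its entries are Laurent polynomials in the variables outside $D$ and
\[
M_{i,j}=\gamma_{i,j}z_{i,j}+(\text{terms smaller than }z_{i,j})
\]
for scalars $\gamma_{i,j}\in\kappa$ that vanish exactly when $(i,j)\in D$.
\end{defn}

\begin{proposition}\label{prop:matrix}
Fix $w\in S_n$ and $\cB\in\bpd(w)$. For $k\in[n]$, let $\Delta_k=\det(z_{i,w(j)})_{i,j\in[k]}$.
\begin{thmlist}
\item Every $f\in I_w$ satisfies $f(M_\cB)=0$.
\item The matrix $M_\cB$ is adapted to $D(\cB)$.
\item We have $\Delta_k(M_\cB)=\prod_{l\le k}c_l\,\epsilon(p_l)$. In particular, $\cB$ is determined by the monomials $\init_\sigma(\Delta_k(M_\cB))$ for $k\in[n]$.
\end{thmlist}
\end{proposition}

\begin{proof}
(i) The submatrix $(M_{p_k})_{[a],[b]}$ is zero unless $k\le a$ and $w(k)\le b$. Hence $(M_\cB)_{[a],[b]}$ is a sum of $\rk_w(a,b)$ matrices of rank at most one.

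(ii) By Lemma~\ref{lem:pipe}(i), the $(i,j)$ entry has the required form, where $\gamma_{i,j}$ is the sum of the $c_k$ over the pipes $p_k$ through $(i,j)$. There are at most two such pipes, so $\gamma_{i,j}=0$ exactly when there are none.

(iii) Write $M_{p_l}=(\alpha^{(l)}_i\beta^{(l)}_j)$. Since $\alpha_i^{(l)}=0$ for $i<l$, only $p_1,\ldots,p_k$ contribute to the first $k$ rows of $M_\cB$. Thus
\[
\Delta_k(M_\cB)=\det\big(c_l\,\alpha^{(l)}_i\big)_{i,l\in[k]}\cdot\det\big(\beta^{(l)}_{w(j)}\big)_{l,j\in[k]}.
\]
The first matrix is triangular. In the second, the $(l,j)$ entry vanishes if $w(j)<w(l)$, so it becomes triangular when its rows and columns are both sorted by the values of $w$. The product is therefore $\prod_{l\le k}c_l\,\alpha^{(l)}_l\beta^{(l)}_{w(l)}$, and Lemma~\ref{lem:pipe}(ii) gives the formula. Ratios of consecutive initial monomials recover each $\epsilon(p_k)$, and so each pipe.
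\end{proof}

\section{The main result}\label{sec:main}

It remains to show that BPDs with the same blank cells contribute separately to the multiplicity. We first see how Proposition~\ref{prop:matrix} tells two of them apart.

\begin{example}
The following BPDs of $w=214365$ are both blank exactly at $(1,1)$, $(1,2)$, and $(2,1)$. The pipe $p_1$ is red.
\[
\begin{tikzpicture}[x=1.3em,y=1.3em]
\node at (3,6.6) {$\cB$};
\draw[step=1,gray,thin] (0,0) grid (6,6);
\draw[thick] (0,0) rectangle (6,6);
\draw[thick,rounded corners,red] (1.5,0)--(1.5,4.5)--(2.5,4.5)--(2.5,5.5)--(6,5.5);
\draw[thick,rounded corners,blue] (.5,0)--(.5,3.5)--(3.5,3.5)--(3.5,4.5)--(6,4.5);
\draw[thick,rounded corners,blue] (3.5,0)--(3.5,1.5)--(4.5,1.5)--(4.5,3.5)--(6,3.5);
\draw[thick,rounded corners,blue] (2.5,0)--(2.5,2.5)--(6,2.5);
\draw[thick,rounded corners,blue] (5.5,0)--(5.5,1.5)--(6,1.5);
\draw[thick,rounded corners,blue] (4.5,0)--(4.5,.5)--(6,.5);
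\end{tikzpicture}
\hspace{4em}
\begin{tikzpicture}[x=1.3em,y=1.3em]
\node at (3,6.6) {$\cB'$};
\draw[step=1,gray,thin] (0,0) grid (6,6);
\draw[thick] (0,0) rectangle (6,6);
\draw[thick,rounded corners,red] (1.5,0)--(1.5,2.5)--(2.5,2.5)--(2.5,5.5)--(6,5.5);
\draw[thick,rounded corners,blue] (.5,0)--(.5,3.5)--(1.5,3.5)--(1.5,4.5)--(6,4.5);
\draw[thick,rounded corners,blue] (3.5,0)--(3.5,3.5)--(6,3.5);
\draw[thick,rounded corners,blue] (2.5,0)--(2.5,1.5)--(4.5,1.5)--(4.5,2.5)--(6,2.5);
\draw[thick,rounded corners,blue] (5.5,0)--(5.5,1.5)--(6,1.5);
\draw[thick,rounded corners,blue] (4.5,0)--(4.5,.5)--(6,.5);
\end{tikzpicture}
\]
The coordinate $\Delta_1=z_{12}$ takes the value $c_1z_{13}z_{22}/z_{23}$ at $M_\cB$ and the value $c_1z_{13}z_{42}/z_{43}$ at $M_{\cB'}$. In the degeneration it tends to zero in both cases, but at different rates.
\end{example}

\begin{lemma}\label{lem:branches}
Let $D\subseteq[n]\times[n]$, and let $I\subseteq R$ be a prime ideal of height $\#D$. Suppose that $I$ vanishes at matrices $M_1,\ldots,M_m$ adapted to $D$. Suppose also that there are $f_1,\ldots,f_n\in R$, nonzero at every $M_s$, for which the $m$ sequences $(\init_\sigma(f_k(M_s)))_{k\in[n]}$ are distinct. Then $\mult_{I_D}(R/\init_\sigma(I))\ge m$.
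\end{lemma}

\begin{proof}
We may assume $m\ge1$. By \ref{F:weight}, choose a weight $\omega$ with $\init_\omega(I)=\init_\sigma(I)$ that strictly agrees with $\sigma$ on the set consisting of the variables, the monomials in the entries of the $M_s$, and the monomials in the $f_k(M_s)$. Let $F=\kappa(z_{i,j}:(i,j)\notin D)$. Because $M_s$ is adapted to $D$, there is a $\kappa[t]$-algebra map
\[
\psi_s:R[t]\to F[[t]],\qquad \psi_s(z_{i,j})=t^{\omega_{i,j}}\big((M_s)_{i,j}\big)^\omega\equiv\gamma_{i,j}z_{i,j}\pmod t .
\]
The congruence shows that the preimage of $(t)$ is $\mathfrak m=I_D+(t)$. After inverting $t$, we have
\begin{equation}\label{eq:psi}
\psi_s(f^\omega)=f(M_s)^\omega\qquad\text{for all }f\in R,
\end{equation}
as one checks on the variables. Hence $\psi_s$ kills $\widetilde I$, and so $\widetilde I\subseteq\mathfrak m$.

Let $\cO$ be the completed local ring of $A_I$ at $\mathfrak m$. It has dimension one, since $\widetilde I$ and $\mathfrak m$ are primes of heights $\#D$ and $\#D+1$. By \ref{F:family} and the flatness of completion, $t$ is a nonzerodivisor on $\cO$ and
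\[
\len(\cO/(t))=\mult_{I_D}(R/\init_\sigma(I)).
\]
By \ref{F:length}, it suffices to find $m$ minimal primes of $\cO$.

Each $\psi_s$ extends to a local map $\cO\to F[[t]]$. On residue fields, this is the automorphism of $F$ that scales $z_{i,j}$ by $\gamma_{i,j}$. Since $t\mapsto t$ and $\cO$ is complete, the map is surjective. Its kernel $\fp_s$ is thus a nonmaximal prime, and so a minimal prime. The quotient $\cO/\fp_s\cong F[[t]]$ is a discrete valuation ring. By \eqref{eq:psi}, the valuation of $f_k^\omega$ in its fraction field is minus the weight of $\init_\sigma(f_k(M_s))$. These valuations depend only on $\fp_s$, and by the choice of $\omega$ they determine $s$. Hence $\fp_1,\ldots,\fp_m$ are distinct.
\end{proof}

The Main Theorem is the case $r=1$ of the following.

\begin{theorem}\label{thm:main}
Let $w_1,\ldots,w_r\in S_n$ be distinct permutations of length $h$, let $J=I_{w_1}\cap\cdots\cap I_{w_r}$, and let $\sigma$ be any diagonal term order. Then every minimal prime of $\init_\sigma(J)$ has the form $I_D$ with $\#D=h$, and, for every set $D$ of $h$ cells,
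\[
\mult_{I_D}(R/\init_\sigma(J))=\#\{\cB\in\bpd(w_1)\cup\cdots\cup\bpd(w_r):D(\cB)=D\}.
\]
\end{theorem}

\begin{proof}
Minimal primes of monomial ideals are generated by variables. Theorem~\ref{thm:fulton} and Lemma~\ref{lem:additive} therefore give the first claim and reduce the second to a single permutation $w$. Fix a set $D$ of $h$ cells. By Proposition~\ref{prop:matrix}, we may apply Lemma~\ref{lem:branches} to $I_w$, the matrices $M_\cB$ with $D(\cB)=D$, and the polynomials $\Delta_k$. This gives
\[
\mult_{I_D}(R/\init_\sigma(I_w))\ \ge\ \#\{\cB\in\bpd(w):D(\cB)=D\}.
\]
Now sum over $D$. The left sides add up to $e(R/\init_\sigma(I_w))=e(R/I_w)$. By Theorem~\ref{thm:degree}, so do the right sides. Hence every one of the inequalities is an equality.
\end{proof}

\begin{remark}
For $I=I_w$, equality shows that the primes $\fp_s$ in the proof of Lemma~\ref{lem:branches} are all of the minimal primes of $\cO$. So, at the generic point of a component of the special fiber, the total space of that degeneration has exactly one formal branch for each BPD with the given blank cells, and each branch is regular. In this sense the correspondence is an explicit bijection.
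\end{remark}

\section{Consequences for lexicographic from southeast term orders}\label{sec:lex}

Klein and Weigandt state their theorem for a family of lexicographic orders that depends on the permutations and may contain non-diagonal orders. We now deduce this version from Theorem~\ref{thm:main}.

The \mydef{Rothe diagram} $D(w)=\{(i,j):w(i)>j,\ w^{-1}(j)>i\}$ has $\ell(w)$ cells. Let $\lambda(w)$ be the set of cells weakly northwest of some cell of $D(w)$. The minors attached to the southeast corners of the connected components of $D(w)$, called the \mydef{Fulton generators}, already generate $I_w$ \cite[Lemma~3.10]{Ful92}. The variables occurring in them are those indexed by $\lambda(w)$.

A cell $(a,b)\in D(w)$ is a \mydef{lower outside corner} if no other cell of $D(w)$ lies weakly southeast of it. For such a cell, write $t_{i,j}$ for the transposition of $i$ and $j$, and put
\[
v=wt_{a,w^{-1}(b)},\qquad \Phi=\{vt_{i,a}: i<a,\ \ell(vt_{i,a})=\ell(w)\}.
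\]
The corner condition gives $w(i)<b$ for $a<i<w^{-1}(b)$ and $w^{-1}(j)<a$ for $b<j<w(a)$. Comparing the two rows and two columns in which $v$ and $w$ differ, we find $D(v)=D(w)\setminus\{(a,b)\}$. Thus $\ell(v)=\ell(w)-1$, and $I_v$ has generators that do not involve $z_{a,b}$. Also $I_v\subseteq I_w$, since $\rk_v\ge\rk_w$.

\begin{defn}[{\cite[Definition~5.6]{KW21}}]\label{def:lex}
A lexicographic term order $\sigma$ is \mydef{lexicographic from southeast} for $w$ if $w$ is the identity, or if the largest variable indexed by $\lambda(w)$ lies at a lower outside corner and $\sigma$ is lexicographic from southeast for each element of the resulting set $\{v\}\cup\Phi$.
\end{defn}

The recursion terminates, because $v$ is shorter than $w$, while each element of $\Phi$ has the same length as $w$ and a lexicographically later one-line notation. In \cite{KW21}, the recursion is run on a set of permutations at once, and each step expands those members that involve the largest remaining variable. An order satisfying that condition satisfies Definition~\ref{def:lex} for each member of the set.

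We need a weak, set-theoretic form of \cite[Proposition~4.10]{KW21}, which we prove directly. The closing argument about Bruhat covers is the one used for \cite[Proposition~4.7]{KW21}.

\begin{lemma}\label{lem:onestep}
Let $(a,b)$ be a lower outside corner of $D(w)$, and let $K=\init_\omega(I_w)$, where $\omega$ is $1$ at $(a,b)$ and $0$ elsewhere. Then each minimal prime $Q$ of $K$ is either $I_v+(z_{a,b})$ or $I_u$ for some $u\in\Phi$.
\end{lemma}

\begin{proof}
We have $I_v\subseteq K\subseteq Q$, and $Q$ has height $\ell(v)+1$ by Lemma~\ref{lem:additive}. If $z_{a,b}\in Q$, then $Q$ equals the prime $I_v+(z_{a,b})$, which has the same height.

Suppose $z_{a,b}\notin Q$, and put $\rho=\rk_w(a,b)=\rk_v(a-1,b-1)$. Each minor $q$ of size $\rho$ of $Z_{[a-1],[b-1]}$ is the coefficient of $z_{a,b}$ in a generator of $I_w$, where $q=1$ if $\rho=0$. Hence $z_{a,b}q\in K$, and so $q\in Q$. Therefore the zero set $V(Q)$ lies in
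\[
Y=\{M\in X_v:\operatorname{rank}M_{[a-1],[b-1]}<\rho\}\subsetneq X_v .
\]
As $V(Q)$ has codimension one in $X_v$, it is a component of $Y$. The connected group $B_-\times B_+$ preserves $Y$, so it preserves $V(Q)$.

Let $X$ be the set of $2n\times2n$ matrices whose northwest $n\times n$ block lies in $V(Q)$. It is closed, irreducible, and stable under the triangular groups of size $2n$, and it contains an invertible matrix. By the Bruhat decomposition, $X=X_u$ for some $u\in S_{2n}$. Viewing $v$ in $S_{2n}$, we have $X_u\subseteq X_v$ and $\ell(u)=\ell(v)+1$, so $u$ covers $v$ in Bruhat order. That is, $u=vt_{i,j}$ with $i<j$ and $v(i)<v(j)$, and no $k$ satisfies both $i<k<j$ and $v(i)<v(k)<v(j)$ \cite[Lemma~2.1.4]{BB05}. The inequality $\rk_u(a-1,b-1)<\rho$ forces $i<a\le j$ and $v(i)<b\le v(j)$. Since $v(a)=b$ and $k=a$ is forbidden, we must have $j=a$. Thus $u\in\Phi$ and $Q=I_u$.
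\end{proof}

\begin{corollary}\label{cor:lex}
The conclusion of Theorem~\ref{thm:main} also holds for every term order $\sigma$ that is lexicographic from southeast for each of $w_1,\ldots,w_r$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:additive}, it is enough to treat one permutation $w$. We induct along the recursion in Definition~\ref{def:lex}. For the identity, $I_w=(0)$ and the term order is irrelevant. Otherwise, let $z_{a,b}$ be the largest variable indexed by $\lambda(w)$, and let $K$ be as in Lemma~\ref{lem:onestep}.

List the cells of $\lambda(w)\setminus\{(a,b)\}$ in English reading order, then $(a,b)$, and then the remaining cells in English reading order. Let $\tau$ be the lexicographic term order in which later variables are larger. The largest variable in any submatrix of $Z$ is its southeast entry, so $\tau$ is diagonal. The ideal $I_w$ is generated in the variables indexed by $\lambda(w)$, and on monomials in those variables both $\sigma$ and $\tau$ first compare powers of $z_{a,b}$. Hence
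\[
\init_\sigma(I_w)=\init_\sigma(K)\qquad\text{and}\qquad\init_\tau(I_w)=\init_\tau(K).
\]

For each $u\in\{v\}\cup\Phi$, the ideals $\init_\sigma(I_u)$ and $\init_\tau(I_u)$ have the same minimal primes and multiplicities, by induction and Theorem~\ref{thm:main}. The same then holds for the two initial ideals of $I_v+(z_{a,b})$, which arise from those of $I_v$ by adjoining an unused variable. By Lemmas~\ref{lem:onestep} and~\ref{lem:additive}, it holds for $K$, and so for $I_w$. Applying Theorem~\ref{thm:main} to $\tau$ completes the proof.
\end{proof}

\section{Further inquiry}

Our argument takes place at the generic points of the components, so it does not address the questions in \cite[Section~7]{KW21} about Gr\"obner bases and embedded primes. It does suggest an approach to other families of varieties, since Lemma~\ref{lem:branches} uses no determinantal structure. Analogues of BPDs for involutions have recently been introduced in \cite{HW26,MMY26}.

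\begin{problem}
Do these analogues parametrize branches of diagonal degenerations of skew-symmetric and symmetric matrix Schubert varieties?
\end{problem}

\end{document}
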